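\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\PTT}{\textsf{PTT}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PR}{\widehat{\mathcal{R}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ty}{\s{Ty}}
\newcommand{\Tm}{\s{Tm}}
\newcommand{\U}{\s{U}}
\newcommand{\N}{\s{N}}
\newcommand{\Id}{\s{Id}}
\newcommand{\Br}{\s{Br}}
\newcommand{\Gel}{\s{Gel}}
\newcommand{\Nf}{\s{Nf}}
\newcommand{\Ne}{\s{Ne}}
\newcommand{\NF}{\mathbf{Nf}}
\newcommand{\NE}{\mathbf{Ne}}
\newcommand{\id}{\s{id}}
\newcommand{\ev}{\s{ev}}
\newcommand{\code}{\s{code}}
\newcommand{\dn}{{\downarrow}}
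\newcommand{\up}{{\uparrow}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Normalization for Internally Parametric Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove normalization for \PTT, an extension of Martin-L\"of type theory by internal parametricity. It has an affine interval of any finite positive arity, bridge types, Gel types and the extent operator, each with its $\beta$ and $\eta$ laws. It follows that conversion and type checking are decidable and that type formers are injective. These results persist in the presence of higher coinductive types, among them the fibrancy predicate used to define higher observational type theory. The proof adapts Gratzer's gluing argument for multimodal type theory, with the interval in the role of a modality. We glue only over contexts in which the interval variables come last, and we do not require normal forms to be stable under renaming.
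\end{abstract}

\section{Introduction}

Reynolds' abstraction theorem~\cite{Rey83} says that polymorphic programs preserve relations. It is a theorem about a type theory, so someone working in that theory cannot invoke it. An \emph{internally parametric} type theory has connectives which turn each instance of the theorem into a term. Such connectives affect the judgmental structure. Once parametricity can be applied to its own witnesses, relations between relations appear in every dimension, and the theory must keep track of them.

Several type theories now do this, and their models are well understood. Much less is known about their open terms, on which a type checker operates.

\subsection{Internally parametric type theory}

Bernardy, Coquand and Moulin~\cite{BCM15} organized the dimensions by means of an \emph{affine interval} $\I$, whose variables may be weakened, exchanged and set to an endpoint, but not duplicated. Cavallo and Harper~\cite{CH21} gave the connectives their present form. \emph{Bridge types} classify proofs that elements are related, \emph{Gel types} turn an arbitrary relation into a line of types, and the \emph{extent} operator shows that functions are related when they send related arguments to related results. Variants of these ideas are implemented in an extension of Agda~\cite{VND24} and in Narya~\cite{Narya}, where they also underlie higher observational type theory.

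Canonicity is known for theories of this kind~\cite{CH21,ACKS24}. To our knowledge, normalization and decidability of conversion have remained open for all of them. Bernardy et al.\ already identified a conversion algorithm as the missing ingredient for a type checker. The earlier calculi of Bernardy and Moulin~\cite{BM12,BM13} were analyzed by rewriting, which does not reach the type-directed equations of their successors.

We solve the problem for the theory \PTT\ of Section~\ref{sec:primer}. It consists of intensional Martin-L\"of type theory with a hierarchy of universes, the three connectives of Cavallo and Harper, and the $\eta$ law for extent from Bernardy et al. Each of the three connectives is therefore described by a definitional isomorphism. We do not include the Kan operations of~\cite{CH21} or the strict equations between types of~\cite{BCM15}; see Section~\ref{sec:conclusions}.

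\subsection{Normalization-by-gluing}

A gluing proof~\cite{AHS95,Fio02,Coq19} constructs a model lying over the syntax. A type in this model is a syntactic type with a proof-relevant predicate on its terms, indexed by a category of contexts and renamings. The predicate comes with two maps. \emph{Reflection} shows that neutral terms satisfy it, and \emph{reification} extracts a normal form from a witness. Initiality of the syntax then provides a witness for every term.

Gratzer~\cite{Gra26} extended this method to multimodal type theory. His key observation is that an operation on contexts which also acts on renamings lifts to the glued category. Its right adjoint becomes a modality of the language in which the model is written, and this modality is used to interpret the modal types of the object theory. We apply this idea to the operation $\Gamma\mapsto\Gamma.\I$, whose right adjoint is quantification over a fresh interval variable.

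\subsection{Gluing with an affine interval}

Three difficulties arise which have no counterpart for multimodal type theory.

First, the computation rule of extent captures an interval variable $x$ in its argument. This is possible only if the argument does not depend on term variables declared after $x$. The condition must be read up to conversion, and a proof-relevant witness may depend on more variables than its normal form does. The $\eta$ law of Gel has the same side condition. We avoid it by indexing the predicates only by \emph{stages}, which are contexts whose interval variables all come last. To go under a binder without leaving the stages, we bind a whole cube of elements to the left of the interval variables. The $\eta$ law for extent shows that nothing is lost.

Second, the neutral term $t@x$ becomes a redex when $x$ is set to an endpoint. We handle this with the stabilized neutrals of Sterling and Angiuli~\cite{SA21}.

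Third, the dimension of a bound cube depends on the stage. Weakening by an interval variable therefore changes normal forms under every binder, and they have no evident presheaf structure. We use the cofree presheaf on the normal forms instead. Reification then has no naturality condition to satisfy.

\subsection{Contributions}

We give a computable function from terms of \PTT\ to finite trees which identifies two terms exactly when they are definitionally equal (Theorem~\ref{thm:decide}). We deduce decidability of type checking, and we also obtain injectivity of type formers and canonicity. All of these results extend to higher coinductive types (Theorem~\ref{thm:coind}).

Section~\ref{sec:primer} presents \PTT, reduces its equality to equality at stages, and defines normal forms. Section~\ref{sec:gluing} lifts the interval to the glued category, and Section~\ref{sec:model} constructs the model. Section~\ref{sec:algorithm} extracts the algorithm, and Section~\ref{sec:coind} treats coinductive types. We work in classical set theory with $\omega+1$ Grothendieck universes. Computability is proved separately and does not rely on the model being constructive.

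\section{A primer on \PTT}\label{sec:primer}

Fix a finite nonempty set $E$ of \emph{endpoints}. Binary parametricity is the case $E=\{0,1\}$. The letter $\varepsilon$ ranges over $E$, and $\vec a$ denotes a family $(a_\varepsilon)_{\varepsilon\in E}$.

\subsection{The interval and the ordinary connectives}

The objects of the cube category $\square$ are finite lists $\Psi$ of distinct \emph{names}, taken up to renaming. A map $f:\Phi\to\Psi$ assigns to each $x\in\Psi$ a value $x[f]\in\Phi\sqcup E$, using no name of $\Phi$ twice. Concatenation, written $+$, is a strict monoidal structure.

A model of \PTT\ is a category with families whose types are sorted into levels $\Ty_i(\Gamma)$, $i\in\mathbb N$, together with a strict action $\otimes$ of $\square$ on its category of contexts and the connectives described below. We write $\Gamma.\I$ for $\Gamma\otimes(x)$ and $t[\varepsilon]$ for substitution along the map $\varepsilon:\Gamma\to\Gamma.\I$. A substitution $\sigma:\Delta\to\Gamma$ lifts to $\sigma.\I:\Delta.\I\to\Gamma.\I$ and to $\sigma.A:\Delta.A[\sigma]\to\Gamma.A$.

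The ordinary connectives are the following.
\begin{itemize}
\item Universes $\U_i\in\Ty_{i+1}(\Gamma)$, with a bijection $\Tm(\Gamma,\U_i)\cong\Ty_i(\Gamma)$ which we leave silent.
\item Types $\Pi_AB$ and $\Sigma_AB$ at the larger of the levels of $A$ and $B$, and a unit type $\s 1_i$ at each level, all with their $\beta$ and $\eta$ laws.
\item Natural numbers $\N\in\Ty_0(\Gamma)$ and intensional identity types $\Id(A,a,b)$. Their eliminators $\s{rec}(P,z,s,t)$ and $\s J(P,d,t)$ satisfy the usual $\beta$ laws. Motives and branches are passed as functions, and the motive $P$ may take values in any universe.
\end{itemize}

\subsection{The parametricity connectives}

\paragraph{Bridge types.}
For $A\in\Ty_i(\Gamma.\I)$ and $a_\varepsilon\in\Tm(\Gamma,A[\varepsilon])$ there is a type $\Br(A,\vec a)\in\Ty_i(\Gamma)$ with a bijection
\begin{equation}\label{eq:br}
\Tm(\Gamma,\Br(A,\vec a))\cong\{\,s\in\Tm(\Gamma.\I,A)\mid s[\varepsilon]=a_\varepsilon\text{ for all }\varepsilon\,\}.
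\end{equation}
We write it as $t\mapsto t@x$, with inverse $s\mapsto\lambda x.s$. Summing over the endpoints gives the type of lines $\forall x.A=\Sigma_{\vec a}\Br(A,\vec a)$, for which $\Tm(\Gamma,\forall x.A)\cong\Tm(\Gamma.\I,A)$. By iteration we obtain types $\forall\Phi.A$ with $\Tm(\Gamma,\forall\Phi.A)\cong\Tm(\Gamma\otimes\Phi,A)$. We use the same notation for these bijections.

\paragraph{Gel types.}
For $A_\varepsilon\in\Ty_i(\Gamma)$ and a relation $R\in\Tm(\Gamma,\vec A\to\U_i)$ there is a type $\Gel_x(\vec A,R)\in\Ty_i(\Gamma.\I)$ with $\Gel_x(\vec A,R)[\varepsilon]=A_\varepsilon$. It comes with an operation $\s{ungel}$ such that
\begin{equation}\label{eq:gel}
\Tm(\Gamma.\I,\Gel_x(\vec A,R))\to\textstyle\sum_{\vec a}\Tm(\Gamma,R\,\vec a),
\qquad t\mapsto\big((t[\varepsilon])_\varepsilon,\ \s{ungel}(x.t)\big)
\end{equation}
is a bijection. The inverse is written $\s{gel}_x(\vec a,p)$.

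\paragraph{Extent.}
Let $A$ be a type in $\Gamma.\I$ and $B$ a type in $\Gamma.\I.A$. Let $\kappa:(\Gamma.\forall x.A).\I\to\Gamma.\I.A$ be the substitution $(\gamma,c,x)\mapsto(\gamma,x,c@x)$. We require that
\begin{equation}\label{eq:ext}
t\mapsto\big((t[\varepsilon.A])_\varepsilon,\ t[\kappa]\big)
\end{equation}
be a bijection from $\Tm(\Gamma.\I.A,B)$ to the set of those pairs $(\vec b,b)$ which satisfy $b[\varepsilon]=b_\varepsilon[c@\varepsilon]$ in $\Gamma.\forall x.A$. The inverse is the operator $\s{extent}$. One round trip gives its boundary and $\beta$ laws, and the other is its $\eta$ law.

\medskip
All operations are natural in $\Gamma$. For instance, $\Gel_x(\vec A,R)[\sigma.\I]=\Gel_x(\vec A[\sigma],R[\sigma])$. The side condition in~\eqref{eq:ext} can be expressed by giving $b$ a bridge type, so the description above is a recursively presented generalized algebraic theory. Its expressions modulo derivable equality form the initial model~\cite{Car86}, which we call the \emph{syntax}. From now on, contexts, types and terms are those of the syntax, and $=$ between them is definitional equality.

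Every context is built in exactly one way from the empty context by extensions $.A$ and $.\I$. To see this, apply initiality to the model whose contexts are formal lists of such extensions.

\begin{exa}
Let $E=\{0,1\}$ and $F:\Pi_{X:\U_0}(X\to X)$. For any relation $R$ and any $p:R\,a_0\,a_1$, the free theorem for $F$ is witnessed by
\[
\s{ungel}\big(x.\,F\ \Gel_x(\vec A,R)\ \s{gel}_x(\vec a,p)\big)\ :\ R\,(F\,A_0\,a_0)\,(F\,A_1\,a_1).
\]
\end{exa}

\begin{rem}
Cavallo and Harper state their rules for an interval variable $r$ anywhere in $\Gamma$. The premises then live in the context $\Gamma\backslash r$, which omits $r$ and the term variables after it. These forms are obtained from ours by substituting along the map $\Gamma\to(\Gamma\backslash r).\I$ built from weakenings and exchanges.
\end{rem}

\subsection{Stages and covers}

A \emph{telescope} $\Theta$ is a list of declarations $c:[\Phi]A$, where $A$ is a type in $\Theta'\otimes\Phi$ and $\Theta'$ is the preceding part of the list. We read a telescope as a context by giving $c$ the type $\forall\Phi.A$. A \emph{thinning} between telescopes is generated from the identity of the empty telescope by two steps. From $\rho:\Theta'\to\Theta$ we may \emph{drop} a new declaration on the left, or \emph{keep} one, which gives a map $(\Theta',c:[\Phi]A[\rho\otimes\Phi])\to(\Theta,c:[\Phi]A)$. Thinnings form a category and denote substitutions functorially.

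\begin{defi}
The category $\R$ of \emph{stages} is the product of the category of thinnings with $\square$. The functor $\nu$ sends the stage $w=(\Theta,\Psi)$ to the context $\Theta\otimes\Psi$.
\end{defi}

We write $t[g]$ for $t[\nu g]$. A declaration $c:[\Phi]A$ of $\Theta$ and a map $f:\Psi\to\Phi$ give a term $c@f$ of type $A[f]$ in $\nu w$. Put $w+\Phi=(\Theta,\Psi+\Phi)$. Then
\begin{equation}\label{eq:nu}
\nu(w+\Phi)=\nu w\otimes\Phi,\quad\text{naturally in $w$ and $\Phi$.}
\end{equation}

Let $r$ be a name of $w$ or an endpoint. We write $w\sm r$ for $w$ without the name $r$, so that $w\sm\varepsilon=w$. A map $g:w'\to w$ restricts to $g\sm r:w'\sm r[g]\to w\sm r$. Let $u_r:w\to(w\sm r)+x$ send $x$ to $r$ and fix everything else. Every map $w'\to w+x$ has the form $\langle g,r\rangle=(g+x)\circ u_r$ for a unique $r$ and a unique $g:w'\sm r\to w$.

If $r$ is a name, then $u_r$ is \emph{invertible}. We use it silently to move terms between $w$ and $(w\sm r)+r$. This invertibility is what distinguishes stages from arbitrary contexts.

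A \emph{face} of $\Psi$ is a map $f:\Psi_f\to\Psi$ which fixes a sublist $\Psi_f$ of $\Psi$ and sends the other names to endpoints. For $w=(\Theta,\Psi)$, a type $A$ in $\nu w$ and a face $f$, define
\[
w_f=\big((\Theta,\,c:[\Psi_f]A[f]),\ \Psi_f\big),\qquad
g_f:w_f\to w,\qquad
\kappa_f=(\nu g_f,\ c@\id):\nu w_f\to\nu w.A,
\]
where $g_f$ drops $c$ and acts by $f$ on names.

\begin{defi}
A \emph{cover} of $\Gamma$ is a finite nonempty family of substitutions $\sigma_j:\Delta_j\to\Gamma$ such that any two terms in $\Gamma$ of the same type are equal if they agree after every $\sigma_j$.
\end{defi}

Covers compose. They also detect equality of types, since types are terms of universes.

\begin{lem}\label{lem:cover}\leavevmode
\begin{enumerate}
\item If $(\sigma_j)$ covers $\Gamma$, then $(\sigma_j.A)$ covers $\Gamma.A$ and $(\sigma_j.\I)$ covers $\Gamma.\I$.
\item The maps $\kappa_f$ cover $\nu w.A$.
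\item Every context $\Gamma$ has a cover by stages, computable from an expression for $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Abstraction identifies terms in $\Gamma.A$, or in $\Gamma.\I$, with terms in $\Gamma$, naturally in $\Gamma$.

(2) We use induction on the names of $w$. If there are none, the only $\kappa_f$ is the identity. For $w+x$, injectivity of~\eqref{eq:ext} says that $\nu w.\I.A$ is covered by the contexts $\nu w.A[\varepsilon]$ and $(\nu w.\forall x.A).\I$. Cover $\nu w.A[\varepsilon]$ and $\nu w.\forall x.A$ by the induction hypothesis, and extend the second cover by $\I$ using (1). The composites are the maps $\kappa_f$ for the faces with $x[f]=\varepsilon$ and with $x[f]=x$, respectively.

(3) The empty context is a stage. Suppose that $\sigma_j:\nu w_j\to\Gamma$ is a cover. By (1) and~\eqref{eq:nu}, the stages $w_j+x$ cover $\Gamma.\I$. By (1) and (2), the composites $(\sigma_j.A)\circ\kappa_f$ cover $\Gamma.A$.
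\end{proof}

\subsection{Normal and neutral forms}

Figure~\ref{fig:nf} defines two judgments about a term $t$ of type $A$ in $\nu w$. A derivation of $w\vdash t\Downarrow A$ is a \emph{normal form} of $t$, and a derivation of $w\vdash t\Uparrow A$ is a \emph{neutral form}. We write $\Nf(w;A,t)$ and $\Ne(w;A,t)$ for the sets of derivations. For a term $b$ of type $B$ in $\nu w.A$, the notation $A\rhd b\Downarrow B$ abbreviates the finite family of premises $w_f\vdash b[\kappa_f]\Downarrow B[\kappa_f]$, one for each face $f$.

\begin{figure}[t]
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{rule}&\text{premises}&\text{conclusion}\\\hline
\s{var}_{c,f}& &c@f\Uparrow A[f]\\
\s{app}&t\Uparrow\Pi_AB,\quad s\Downarrow A&t\,s\Uparrow B[s]\\
\s{fst}&t\Uparrow\Sigma_AB&t.1\Uparrow A\\
\s{snd}&t\Uparrow\Sigma_AB&t.2\Uparrow B[t.1]\\
\s{rec}_i&t\Uparrow\N,\quad P,z,s\Downarrow&\s{rec}(P,z,s,t)\Uparrow P\,t\\
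\s J_i&t\Uparrow\Id(A,a,b),\quad P,d\Downarrow&\s J(P,d,t)\Uparrow P\,b\,t\\
\s{at}_x&w\sm x\vdash t\Uparrow\Br(A,\vec a)&t@x\Uparrow A\\
\s{ungel}&w+x\vdash t\Uparrow\Gel_x(\vec A,R)&\s{ungel}(x.t)\Uparrow R\,(t[\varepsilon])_\varepsilon\\\hline
\s{ne}&t\Uparrow A\quad(A\text{ is }\N,\ \Id(\dots)\text{ or }\U_i)&t\Downarrow A\\
\s{ne}'&A\Uparrow\U_i,\quad t\Uparrow A&t\Downarrow A\\
\s{lam}&A\rhd b\Downarrow B&\lambda b\Downarrow\Pi_AB\\
\s{pair}&s\Downarrow A,\quad t\Downarrow B[s]&(s,t)\Downarrow\Sigma_AB\\
\s{star},\ \s{zero},\ \s{refl}& &\star\Downarrow\s1_i,\quad 0\Downarrow\N,\quad\s{refl}\Downarrow\Id(A,a,a)\\
\s{suc}&t\Downarrow\N&\s{suc}\,t\Downarrow\N\\
\s{blam}&w+x\vdash t\Downarrow A&\lambda x.t\Downarrow\Br(A,(t[\varepsilon])_\varepsilon)\\
\s{gel}_x&w\sm x\vdash a_\varepsilon\Downarrow A_\varepsilon,\ \ p\Downarrow R\,\vec a&\s{gel}_x(\vec a,p)\Downarrow\Gel_x(\vec A,R)\\\hline
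\s{Pi}_{i,j}&A\Downarrow\U_i,\quad A\rhd B\Downarrow\U_j&\Pi_AB\Downarrow\U_{\max(i,j)}\\
\s{Sg}_{i,j}&A\Downarrow\U_i,\quad A\rhd B\Downarrow\U_j&\Sigma_AB\Downarrow\U_{\max(i,j)}\\
\s{One}_i,\ \s{Nat},\ \s{Uni}_i& &\s1_i\Downarrow\U_i,\quad\N\Downarrow\U_0,\quad\U_i\Downarrow\U_{i+1}\\
\Id&A\Downarrow\U_i,\quad a,b\Downarrow A&\Id(A,a,b)\Downarrow\U_i\\
\Br&w+x\vdash A\Downarrow\U_i,\quad w\vdash a_\varepsilon\Downarrow A[\varepsilon]&\Br(A,\vec a)\Downarrow\U_i\\
\Gel_x&w\sm x\vdash A_\varepsilon\Downarrow\U_i,\ \ R\Downarrow\vec A\to\U_i&\Gel_x(\vec A,R)\Downarrow\U_i
\end{array}
\]
\caption{Neutral and normal forms. The stage is $w$ unless another is shown. In $\s{gel}_x$ and $\Gel_x$ all premises are at $w\sm x$. In $\s{rec}_i$ and $\s J_i$ the arguments are normal at the types the eliminator prescribes, with $P$ valued in $\U_i$.}
\label{fig:nf}
\end{figure}

A derivation $d$ records the types and terms that instantiate each rule, and these are equivalence classes of expressions. Its \emph{shape} $|d|$ is the finite tree which retains only the names of the rules and their subscripts, with variables and names given by position. Equality of shapes is decidable.

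\section{Gluing along stages}\label{sec:gluing}

Let $\PR$ be the category of presheaves on $\R$. We write $\gamma[g]$ for the restriction of an element $\gamma$ along $g$. For a presheaf $X$, define
\[
(X.\I)(w)=\{(r,\gamma)\mid r\text{ is a name of $w$ or an endpoint},\ \gamma\in X(w\sm r)\},
\]
with $(r,\gamma)[g]=(r[g],\gamma[g\sm r])$. An element of the iterate $X\otimes\Phi$ at $w=(\Theta,\Psi)$ amounts to a map $h:\Psi\to\Phi$ and an element $\gamma\in X(w\sm h)$, where $w\sm h$ omits the names used by $h$. A map $f:\Phi\to\Phi'$ sends $(h,\gamma)$ to $(fh,\gamma[q])$, where $q:w\sm fh\to w\sm h$ is the weakening. This defines a strict action of $\square$ on $\PR$.

The next lemma supplies the modality of our metalanguage.

\begin{lem}\label{lem:forall}
For a family $Q$ over $X.\I$, let $\forall x.Q$ be the family over $X$ whose value at $\gamma\in X(w)$ is the value of $Q$ at $(x,\gamma)\in(X.\I)(w+x)$. Sections of $\forall x.Q$ correspond bijectively to sections of $Q$, naturally in $X$.
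\end{lem}
\begin{proof}
A section $s$ of $Q$ gives the section $s'(\gamma)=s(x,\gamma)$. Since $(r,\gamma)=(x,\gamma)[u_r]$, we must have $s(r,\gamma)=s'(\gamma)[u_r]$. This formula defines a section for every $s'$, because $u_r\circ g=((g\sm r)+x)\circ u_{r[g]}$.
\end{proof}

\begin{defi}
An object of the \emph{glued category} $\G$ is a context $\Gamma$ together with a presheaf $X$ and a natural map $\pi:X\to\s{Sub}(\nu-,\Gamma)$. A morphism is a substitution and a map of presheaves which commute with the maps $\pi$.
\end{defi}

For $\gamma\in X(w)$ we abbreviate $t[\pi\gamma]$ to $t[\gamma]$. As in~\cite{Gra26}, the action lifts to $\G$ because $\nu$ commutes with it.

\begin{lem}\label{lem:action}
$\G$ has a strict action of $\square$ which the projection to the syntax preserves.
\end{lem}
\begin{proof}
Put $(\Gamma,X)\otimes\Phi=(\Gamma\otimes\Phi,X\otimes\Phi)$, with structure map
\[
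\pi(h,\gamma)=(\pi\gamma\otimes\Phi)\circ\nu u_h .
\]
Here $u_h:w\to(w\sm h)+\Phi$ acts by $h$ on $\Phi$ and fixes everything else. By~\eqref{eq:nu}, naturality in $w$ and compatibility with $f:\Phi\to\Phi'$ reduce to the equations
\[
u_h\circ g=((g\sm h)+\Phi)\circ u_{h[g]},\qquad(\id+f)\circ u_h=(q+\Phi')\circ u_{fh}
\]
in $\R$. In each, both sides have the same thinning and assign the same value to every name. In the same way $u_h$ is a composite of lifts of the maps $u_r$, so the formula for $\pi$ agrees with iterating the case of one name. The laws of the action hold componentwise.
\end{proof}

\section{The normalization model}\label{sec:model}

We now make $\G$ a model of \PTT. We use the extensional type theory of $\PR$, and we name the stages explicitly whenever the interval is involved. The syntax appears in this language as presheaves $\Ty_i(w)=\Ty_i(\nu w)$ and families $\Tm(A)$.

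\subsection{Prerequisites for the normalization model}

We use three standard facts about $\PR$.
\begin{itemize}
\item It has cumulative universes $\mathcal U_0,\mathcal U_1,\dots$. A map $Y\to\mathcal U_i$ is the same as a family over $Y$ with values in the $i$th Grothendieck universe~\cite{HS97}.
\item These universes admit \emph{realignment}. Given $B:\mathcal U_i$ and, under a proposition $\varphi$, a type $A$ with an isomorphism $A\cong B$, there are $A':\mathcal U_i$ and $A'\cong B$ which equal the given data under $\varphi$. This holds for levelwise decidable $\varphi$~\cite[Theorem 8.4]{OP18}, hence classically for all $\varphi$.
\item Inductive families may have \emph{reductions}. A constructor may take a recursive argument defined only under a proposition $\varphi$ and be declared equal to that argument under $\varphi$. In the induction principle, the clause for this constructor must agree with the recursive call under $\varphi$. See~\cite{Swa18}, or~\cite[Section 2.4]{CHM18} for the construction by well-founded trees.
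\end{itemize}

We have defined no action of $\R$ on derivations. The following families take its place.

\begin{defi}
Let $t$ have type $A$ in $\nu w$. An element of $\NF(A,t)$ at $w$ is a family of normal forms $d_g\in\Nf(w';A[g],t[g])$, one for every $g:w'\to w$. An element $n$ of $\NE(A,t)$ at $w$ is a sieve $\varphi_n$ on $w$, called its \emph{frontier}, together with a neutral form $n_g\in\Ne(w';A[g],t[g])$ for every $g\notin\varphi_n$. No compatibility between the components is required. Restriction is by precomposition.
\end{defi}

Internally $\varphi_n$ is a proposition. Where it holds, $n$ carries no further information.

\begin{lem}\label{lem:cofree}
Let $A$ and $t$ depend naturally on $y\in Y$. A section of $\NF(A,t)$ over $Y$ is the same as an arbitrary choice of a normal form of $t(y)$ for each $w$ and $y\in Y(w)$. A section of $\NE(A,t)$ is the same as a subpresheaf $\varphi\subseteq Y$ with an arbitrary choice of a neutral form of $t(y)$ for each $y\notin\varphi$.
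\end{lem}
\begin{proof}
Given a section, take its components at the identity. Conversely, given choices $d(y)$, send $y$ to the family $g\mapsto d(y[g])$. In the second case its frontier is $\{g\mid y[g]\in\varphi\}$.
\end{proof}

Accordingly, we specify elements of $\NF$ and $\NE$ by their components at the identity. When such an element appears as a premise of a rule, we mean that component. We record three uses of the lemma.
\begin{itemize}
\item The rules $\s{var}_{c,f}$ give elements of $\NE$ with empty frontier, and restriction acts on these by renaming $c$ and composing with $f$. The rules $\s{app}$, $\s{fst}$, $\s{snd}$, $\s{rec}$ and $\s J$ give operations on $\NE$ which keep the frontier of their neutral argument.
\item If $n\in\NE$ at $w$ has a bridge type, we define $n@x\in\NE$ at $w+x$. Its frontier consists of the maps $\langle g,r\rangle$ with $r\in E$ or $g\in\varphi_n$, and elsewhere $(n@x)_{\langle g,r\rangle}=\s{at}_r(n_g)$. If $n\in\NE$ at $w+x$ has type $\Gel_x(\vec A,R)$, we define $\s{ungel}(x.n)$ at $w$. Its frontier is $\forall x.\varphi_n=\{g\mid g+x\in\varphi_n\}$, and its other components are $\s{ungel}(n_{g+x})$.
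\item Suppose we have $u:\NF(A,t)$ under $\varphi$, and a normal form $d$ wherever $\varphi$ does not hold. These combine to a total element $[\varphi\mapsto u\mid d]$ which equals $u$ under $\varphi$.
\end{itemize}

\subsection{The model}

\paragraph{Computable types and terms.}
For $A:\Ty_i$, let $\Ty_i^*(A):\mathcal U_{i+1}$ be the type of records $A^*$ with the fields
\begin{align*}
\code&:\NF(\U_i,A)\\
\s{pred}&:\Tm(A)\to\mathcal U_i\\
\dn&:\textstyle\prod_t\ \s{pred}(t)\to\NF(A,t)\\
\up&:\textstyle\prod_t\ \prod_{n:\NE(A,t)}\ \prod_{v:\varphi_n\to\s{pred}(t)}\ \{v':\s{pred}(t)\mid\varphi_n\to v'=v\}.
\end{align*}
We write $A^*(t)$ for $\s{pred}(t)$ and call its elements \emph{witnesses}. Reflection $\up(n,v)$ takes a witness $v$ on the frontier of $n$ and extends it. We omit $v$ when the frontier is empty, and we omit a term when a witness for it is displayed.

A type of level $i$ over $(\Gamma,X)$ is a type $A\in\Ty_i(\Gamma)$ with a section $A^*:\prod_{\gamma:X}\Ty^*_i(A[\gamma])$. A term of it is a term $t$ of $A$ with a section $t^*:\prod_{\gamma:X}A^*(\gamma)(t[\gamma])$. The extended context is $\Gamma.A$ with the presheaf of triples $(\gamma,a,a^*)$, and the empty context carries the terminal presheaf. This makes $\G$ a category with families over the syntax.

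\paragraph{Connectives.}
We say that $\G$ \emph{has} a connective if it has one lying strictly over that of the syntax. Each type former below is a natural transformation from a presheaf of parameters to computable types, so it commutes with substitution.

\begin{lem}\label{lem:uni}
$\G$ has universes.
\end{lem}
\begin{proof}
Put $\U_i^*(A)=\Ty_i^*(A)$, so that terms of the universe are exactly types. The code is $\s{Uni}_i$, and $\dn A^*=A^*.\code$.

For reflection, fix $n:\NE(\U_i,A)$ and $V:\varphi_n\to\Ty^*_i(A)$. We must extend $V$ to a computable type $W$. Let
\[
Q(t)=\{(u,v):\NF(A,t)\times(\varphi_n\to V(t))\mid\varphi_n\to u=\dn_Vv\}.
\]
Under $\varphi_n$ the second projection is an isomorphism $Q(t)\cong V(t)$. Let $W(t)$ be the realignment of $Q(t)$ along it. Set
\[
W.\code=[\varphi_n\mapsto V.\code\mid\s{ne}(n)],\qquad\dn_W(u,v)=u.
\]
Given $m:\NE(A,t)$ and $(u_0,v_0):\varphi_m\to Q(t)$, set $\up_W(m,(u_0,v_0))=(u,v)$, where
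\[
v=\up_V(m,v_0)\ \text{ under }\varphi_n,\qquad
u=[\varphi_n\mapsto\dn_Vv,\ \varphi_m\mapsto u_0\mid\s{ne}'(n,m)].
\]
Under $\varphi_n\wedge\varphi_m$ we have $v=v_0$ and $u_0=\dn_Vv_0$, so $u$ is well defined. Under $\varphi_m$ the result is $(u_0,v_0)$. Under $\varphi_n$ each field of $W$ is that of $V$.
\end{proof}

\begin{lem}\label{lem:pi}
$\G$ has dependent products, dependent sums and unit types.
\end{lem}
\begin{proof}
Fix $A^*$ and $B^*:\prod_{a,a^*}\Ty^*_j(B[a])$. Suppose that $b$ is a term in $\nu w.A$ and that, at stage $w$, we have a function $F$ sending witnesses for $a$ to witnesses for $b[a]$. Define
\[
\s{abs}(F)=\Big(\dn\,F[g_f]\big(\up_{A^*[g_f]}\s{var}_{c,\id}\big)\Big)_{f},
\]
where the component at the face $f$ is computed at stage $w_f$. It is a normal form of $b[\kappa_f]$. By Lemma~\ref{lem:cofree} we need not ask whether $\s{abs}$ is natural. By Lemma~\ref{lem:uni} it applies in particular to $F=B^*$.

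The product has code $\s{Pi}(A^*.\code,\s{abs}(B^*))$ and
\begin{gather*}
\Pi^*(t)=\textstyle\prod_{a,a^*}B^*(a^*)(t\,a),\qquad\dn F=\s{lam}(\s{abs}(F)),\\
\up(n,v)=\lambda a^*.\ \up_{B^*(a^*)}\big(\s{app}(n,\dn a^*),\ v(a^*)\big).
\end{gather*}
The sum has code $\s{Sg}(A^*.\code,\s{abs}(B^*))$ and
\begin{gather*}
\Sigma^*(t)=\textstyle\sum_{a^*:A^*(t.1)}B^*(a^*)(t.2),\qquad\dn(a^*,b^*)=\s{pair}(\dn a^*,\dn b^*),\\
\up(n,(v_1,v_2))=\big(a^*,\ \up_{B^*(a^*)}(\s{snd}\,n,v_2)\big)\quad\text{where }a^*=\up_{A^*}(\s{fst}\,n,v_1).
\end{gather*}
The neutrals on the right have frontier $\varphi_n$, so both reflections extend the given witness. The unit type has the singleton predicate, the code $\s{One}_i$ and the reification $\s{star}$. Introduction and elimination act on witnesses by abstraction, application, pairing and projection, and these satisfy the $\beta$ and $\eta$ laws.
\end{proof}

\begin{lem}\label{lem:nat}
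$\G$ has natural numbers and identity types.
\end{lem}
\begin{proof}
Let $\N^*$ be the inductive family with constructors $0^*:\N^*(0)$, $\s{suc}^*:\N^*(t)\to\N^*(\s{suc}\,t)$ and
\[
\s{stuck}(n,v):\N^*(t)\qquad\text{for }n:\NE(\N,t),\ v:\varphi_n\to\N^*(t),
\]
where $\s{stuck}(n,v)=v$ under $\varphi_n$. The code is $\s{Nat}$ and reflection is $\s{stuck}$. Reification and the eliminator are defined by induction. On $0^*$ and $\s{suc}^*$, reification applies the rules $\s{zero}$ and $\s{suc}$, and the eliminator is given by its $\beta$ laws. The remaining clauses are
\begin{align*}
\dn\,\s{stuck}(n,v)&=[\varphi_n\mapsto\dn v\mid\s{ne}(n)],\\
\s{rec}^*(\s{stuck}(n,v))&=\up_{P^*(\s{stuck}(n,v))}\big(\s{rec}(n,\dn P^*,\dn z^*,\dn s^*),\ \s{rec}^*(v)\big).
\end{align*}
The arguments are reified at the computable types supplied by Lemmas~\ref{lem:uni} and~\ref{lem:pi}. Both clauses agree with the recursive call under $\varphi_n$.

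The predicate $\Id^*(A^*,a^*,b^*)(t)$ is generated by $\s{stuck}$ and by a constructor $\s{refl}^*$, which is available when $(a,a^*)=(b,b^*)$ and $t=\s{refl}$. The code is $\Id(A^*.\code,\dn a^*,\dn b^*)$. We put $\dn\,\s{refl}^*=\s{refl}$ and $\s J^*(\s{refl}^*)=d^*$. The clauses for $\s{stuck}$ are those above, with the neutral $\s J(n,\dn P^*,\dn d^*)$.
\end{proof}

\begin{lem}\label{lem:br}
$\G$ has bridge types.
\end{lem}
\begin{proof}
The parameters at stage $w$ are a computable type $A^*$ at $w+x$ and witnesses $a^*_\varepsilon\in A^*[\varepsilon](a_\varepsilon)$. Define
\[
\Br^*(t)=\{\,s^*:\forall x.A^*(t@x)\mid s^*[\varepsilon]=a^*_\varepsilon\text{ for all }\varepsilon\,\}.
\]
Thus a witness at $w$ is a witness for $t@x$ at $w+x$ with the prescribed endpoints. The code is $\Br(A^*.\code,\dn\vec a^*)$, and $\dn s^*=\s{blam}(\dn_{A^*}s^*)$.

Given $n$ and $v$ at $w$, define a witness $v'$ on the frontier of $n@x$ by
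\[
v'_{\langle g,\varepsilon\rangle}=a^*_\varepsilon[g],\qquad v'_{\langle g,r\rangle}=v_g[u_r]\quad\text{for }g\in\varphi_n.
\]
Each clause is natural. They agree where both apply, because $v_g$ has the endpoints $a_\varepsilon^*[g]$. Put $\up(n,v)=\up_{A^*}(n@x,v')$. The first clause shows that this has the prescribed endpoints, and the second that it equals $v$ under $\varphi_n$. The construction commutes with restriction in $w$. Finally, the bijection~\eqref{eq:br} on witnesses is the bijection of Lemma~\ref{lem:forall}, restricted to sections with the given endpoints.
\end{proof}

The next two lemmas rely on the invertibility of $u_x$: at a stage $w$, any name $x$ of $w$ can be abstracted from any term.

\begin{lem}\label{lem:gel}
$\G$ has Gel types.
\end{lem}
\begin{proof}
Let $D$ be the presheaf of parameters $\delta=(\vec A^*,R^*)$. We define a computable type $G(r,\delta)$ over $D.\I$, stage by stage. At an endpoint, $G(\varepsilon,\delta)=A^*_\varepsilon$ in all four fields. This gives the boundary equation.

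Let $x$ be a name of $w$, so that $\delta$ lives at $w\sm x$. A witness in $G(x,\delta)(t)$ is a pair $(\vec a^*,p^*)$ at $w\sm x$ with
\[
a^*_\varepsilon\in A^*_\varepsilon(t[\varepsilon]),\qquad p^*\in R^*(\vec a^*)(\s{ungel}(x.t)).
\]
Its restriction along $g$ is $(\vec a^*,p^*)[g\sm x]$ if $x[g]$ is a name, and $a^*_\varepsilon[g\sm x]$ if $x[g]=\varepsilon$. This is functorial in $g$. The code is $\Gel_x(\vec A^*.\code,\dn R^*)$, and $\dn(\vec a^*,p^*)=\s{gel}_x(\dn\vec a^*,\dn p^*)$.

For reflection, let $n$ and $v$ be given at $w$. Put
\[
a^*_\varepsilon=\up_{A^*_\varepsilon}(n[\varepsilon],v[\varepsilon]).
\]
Suppose that $g\in\forall x.\varphi_n$. Then $v_{g+x}$ is a pair $(\vec b^*,v'_g)$. The composite $\varepsilon\circ g=(g+x)\circ\varepsilon$ lies in $\varphi_n$, so
\[
a^*_\varepsilon[g]=v_{g+x}[\varepsilon]=b^*_\varepsilon .
\]
Hence $v'$ is a witness in $R^*(\vec a^*)$ on the frontier of $\s{ungel}(x.n)$, and we may define
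\[
\up(n,v)=\big(\vec a^*,\ \up_{R^*(\vec a^*)}(\s{ungel}(x.n),v')\big).
\]
Taking $g=\id$ shows that this equals $v$ when $\varphi_n$ holds.

It remains to check naturality. Along a map that sends $x$ to a name, every step above commutes with restriction. Along a map $g$ with $x[g]=\varepsilon$, the result restricts to $a^*_\varepsilon[g\sm x]=\up_{A_\varepsilon^*[g\sm x]}(n[g],v[g])$, which is reflection at that endpoint.

A section of the predicate over $X.\I$ is determined by its values at the elements $(x,\gamma)$, by Lemma~\ref{lem:forall}. These values form a section of pairs $(\vec a^*,p^*)$ over $X$, whose first components are the endpoints of the original section. This is the bijection~\eqref{eq:gel}.
\end{proof}

\begin{lem}\label{lem:ext}
$\G$ has extent.
\end{lem}
\begin{proof}
We show that~\eqref{eq:ext} is a bijection in $\G$. Its inverse is then natural and lies over the syntactic inverse. Let $(\vec b,b)$ be compatible terms of $\G$ over $(\Gamma,X)$, and let $t$ be the unique syntactic term that restricts to their syntactic parts. We need a unique section $t^*$ restricting to $\vec b^*$ and $b^*$.

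Consider an element $(r,\gamma,a,a^*)$ of $X.\I.A$ at $w$. If $r=\varepsilon$, it is the image of $(\gamma,a,a^*)$ under $\varepsilon.A$. If $r$ is a name $x$, then $\lambda x.a$ is a term in $\nu(w\sm x)$. By the definitions of $\Sigma^*$ and $\Br^*$, the witness $a^*$ together with its endpoints is a witness for $\lambda x.a$ at $w\sm x$. Our element is therefore the image of exactly one element under $\kappa$. So we are forced to put
\[
t^*(\varepsilon,\gamma,a,a^*)=b^*_\varepsilon(\gamma,a,a^*),\qquad
t^*(x,\gamma,a,a^*)=b^*\big(x,(\gamma,\lambda x.a,a^*)\big).
\]
By the compatibility of $b^*$ with $\vec b^*$, we have $t^*\circ\kappa=b^*$ also at elements whose interval component is an endpoint. Thus the composites of $t^*$ with $\kappa$ and with each $\varepsilon.A$ are the given natural sections. These maps are jointly surjective at every stage, so $t^*$ is natural.
\end{proof}

Lemma~\ref{lem:action}, Lemmas~\ref{lem:uni}--\ref{lem:ext} and initiality give the following.

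\begin{thm}\label{thm:model}
$\G$ is a model of \PTT, and its projection to the syntax is a morphism of models. This morphism has a section, which assigns a presheaf $\sem\Gamma$ to each context, a map $\sem\sigma$ to each substitution, and a section $t^*$ to each type or term $t$.
\end{thm}

\section{The normalization algorithm}\label{sec:algorithm}

\subsection{The normalization function}

To evaluate a term in $\nu w$ we need an environment in which each variable stands for itself.

\begin{lem}\label{lem:atoms}
There are elements $\alpha_w\in\sem{\nu w}(w)$ over the identity substitution such that, with $\ev_w(t)=t^*(\alpha_w)$:
\begin{enumerate}
\item $\alpha_{w+x}=(x,\alpha_w)$;
\item $\sem{\nu g}(\alpha_{w'})=\alpha_w[g]$ for $g:w'\to w$, and hence $\ev_{w'}(t[g])=\ev_w(t)[g]$;
\item $\ev_w(c@f)=\up\,\s{var}_{c,f}$.
\end{enumerate}
\end{lem}
\begin{proof}
By (1) it suffices to define $\alpha_\Theta=\alpha_{(\Theta,\emptyset)}$, which we do by recursion on $\Theta$. There is one choice for the empty telescope. Let $\Theta^+=(\Theta,c:[\Phi]A)$ and let $\rho:\Theta^+\to\Theta$ drop $c$. We extend $\alpha_\Theta[\rho]$ by a witness for $c$ at type $\forall\Phi.A$. By the definitions of $\Sigma^*$ and $\Br^*$, this is the same as a witness for $c@\id$ in $\ev_{(\Theta,\Phi)}(A)[\rho]$ at stage $(\Theta^+,\Phi)$. We choose $\up\,\s{var}_{c,\id}$.

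For (2) we treat the two factors of $\R$ separately. If $g$ is given by $f:\Psi'\to\Psi$, both sides consist of $f$ and the weakening of $\alpha_\Theta$ by the names that $f$ does not use. If $g$ is a thinning, (1) reduces the claim to stages without names, and we use induction on the thinning. For a dropped declaration the claim holds by construction. For a kept declaration it holds because $\up$ and $\s{var}$ commute with restriction. Finally, (3) holds by construction at the stage $(\Theta^+,\Phi)$ with $f=\id$, and it follows in general from (2).
\end{proof}

\begin{thm}\label{thm:norm}
Every term $t$ of type $A$ in $\nu w$ has a normal form $\s{nf}_w(t)\in\Nf(w;A,t)$, and definitionally equal terms receive the same one.
\end{thm}
\begin{proof}
Take the component at the identity of $\dn_{\ev_w(A)}\ev_w(t)$. The section of Theorem~\ref{thm:model} is defined on equivalence classes.
\end{proof}

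\subsection{Corollaries of normalization}

\begin{thm}[Uniqueness]\label{thm:unique}
The only element of $\Nf(w;A,t)$ is $\s{nf}_w(t)$.
\end{thm}
\begin{proof}
We prove two statements by simultaneous induction on derivations.
\begin{enumerate}
\item[(a)] If $e\in\Ne(w;A,t)$, then $\ev_w(t)=\up_{\ev_w(A)}(n,v)$ for some $n$ and $v$ with $\id\notin\varphi_n$ and $n_\id=e$.
\item[(b)] If $d\in\Nf(w;A,t)$, then $\s{nf}_w(t)=d$.
\end{enumerate}
Throughout, we use that the section of Theorem~\ref{thm:model} preserves every operation. We write $(n,v)$ for the data which (a) provides for a neutral premise.

\emph{Neutral rules.} The case $\s{var}$ is Lemma~\ref{lem:atoms}(3). For $\s{app}$, the definition of reflection at a product gives
\[
\ev_w(t\,s)=\up(n,v)(\ev_w s)=\up\big(\s{app}(n,\dn\ev_ws),\ v(\ev_ws)\big).
\]
By (b), the component of this neutral at the identity is the given derivation. The cases $\s{fst}$ and $\s{snd}$ are read off in the same way from reflection at a sum, and $\s{rec}$ and $\s J$ from the clauses for $\s{stuck}(n,v)$.

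For $\s{at}_x$, Lemma~\ref{lem:atoms}(1,2) gives
\[
\ev_w(t@x)=\ev_{w\sm x}(t)[u_x]=\up(n@x,v')[u_x].
\]
The map $u_x=\langle\id,x\rangle$ is outside the frontier of $n@x$, and the component there is $\s{at}_x(n_\id)$.

For $\s{ungel}$, the value $\ev_w(\s{ungel}(x.t))$ is the second component of $\ev_{w+x}(t)=\up(n,v)$. By Lemma~\ref{lem:gel} this is $\up(\s{ungel}(x.n),v')$. Moreover $\id\notin\forall x.\varphi_n$, since $\id\notin\varphi_n$.

\emph{The rules $\s{ne}$ and $\s{ne}'$.} At $\N$, at identity types and at universes, $\dn\up(n,v)$ is $\s{ne}(n)$ outside the frontier, by Lemmas~\ref{lem:uni} and~\ref{lem:nat}. For $\s{ne}'$, statement (a) for the first premise shows that $\ev_w(A)$ is one of the types $W$ of Lemma~\ref{lem:uni}. Statement (a) for the second premise shows that $\ev_w(t)$ reflects some $m$ at $W$. Outside both frontiers, its reification is $\s{ne}'(n,m)$.

\emph{Binders.} Let $b$ be a term in $\nu w.A$ and put $F(a^*)=b^*(\alpha_w,a,a^*)$. Lemma~\ref{lem:atoms}(2,3) gives
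\[
\sem{\kappa_f}(\alpha_{w_f})=(\alpha_w[g_f],\ c@\id,\ \up\,\s{var}_{c,\id}).
\]
Hence the component of $\s{abs}(F)$ at $f$ is $\s{nf}_{w_f}(b[\kappa_f])$. Together with (b) for the premises, this settles $\s{lam}$, $\s{Pi}$ and $\s{Sg}$.

\emph{The remaining rules.} In each case $\s{nf}_w(t)$ is, by definition, the same rule applied to the normal forms of the terms in its premises. Where a premise lives at $w+x$ or $w\sm x$, this uses $\alpha_{w+x}=(x,\alpha_w)$ or $\sem{\nu u_x}(\alpha_w)=(x,\alpha_{w\sm x})$. We conclude by (b).
\end{proof}

\begin{cor}\label{cor:inj}
The type formers $\Pi$, $\Sigma$, $\Id$ and $\Br$ are injective in every context. Likewise, if $\Gel_x(\vec A,R)=\Gel_x(\vec A',R')$ in $\Gamma.\I$, then $\vec A=\vec A'$ and $R=R'$ in $\Gamma$.
\end{cor}
\begin{proof}
Suppose that $\Pi_AB=\Pi_{A'}B'$ at a stage. By Theorem~\ref{thm:norm}, this type has a normal form ending in the instance of $\s{Pi}$ with parameters $A,B$, and one ending in the instance with parameters $A',B'$. By Theorem~\ref{thm:unique} these are the same derivation, so the levels and the parameters agree. The same argument applies to the other formers.

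For an arbitrary $\Gamma$, take a cover $(\sigma_j)$ by stages. The parameters agree after each $\sigma_j$, $\sigma_j.A$ or $\sigma_j.\I$, according to the context in which they live. They are therefore equal, by Lemma~\ref{lem:cover}(1).
\end{proof}

Normal forms contain equivalence classes, so we cannot yet compare them effectively. As in Altenkirch and Kaposi~\cite{AK17}, injectivity makes these annotations redundant.

\begin{lem}\label{lem:shape}\leavevmode
\begin{enumerate}
\item If $e\in\Ne(w;A,t)$ and $e'\in\Ne(w;A',t')$ have the same shape, then $A=A'$ and $t=t'$.
\item If $d\in\Nf(w;A,t)$ and $d'\in\Nf(w;A,t')$ have the same shape, then $t=t'$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on the shape. In (1), the subscripts of $\s{var}$ determine the term and its type. Every other neutral rule has a neutral premise, whose term and type agree by induction. By Corollary~\ref{cor:inj}, so do the parameters of that type. Taken from left to right, the normal premises then have equal types, and hence equal terms by (2). So the conclusions agree.

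In (2), the rules $\s{ne}$ and $\s{ne}'$ reduce to (1). For any other rule, the parameters of the common type $A$ agree by Corollary~\ref{cor:inj}, and we again compare the premises from left to right. For a premise under a binder, the domains are equal by then, so the stages $w_f$ are the same on both sides. Induction gives $b[\kappa_f]=b'[\kappa_f]$ for every face $f$, and so $b=b'$ by Lemma~\ref{lem:cover}(2).
\end{proof}

For an arbitrary context $\Gamma$, let $\sigma_j:\nu w_j\to\Gamma$ be the cover of Lemma~\ref{lem:cover}(3), and put
\[
\s{norm}_\Gamma(t)=\big(\,|\s{nf}_{w_j}(t[\sigma_j])|\,\big)_j .
\]

\begin{thm}\label{thm:decide}
The function $\s{norm}$ is computable on well-formed expressions. For terms $t,t'$ of the same type in $\Gamma$, we have $t=t'$ if and only if $\s{norm}_\Gamma(t)=\s{norm}_\Gamma(t')$. In particular, definitional equality of terms and of types in \PTT\ is decidable.
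\end{thm}
\begin{proof}
Equal terms have equal images by Theorem~\ref{thm:norm}. Conversely, if the images agree, then $t[\sigma_j]=t'[\sigma_j]$ for all $j$ by Lemma~\ref{lem:shape}, and so $t=t'$.

For computability, call a \emph{certificate} a finite tree of rules from Figure~\ref{fig:nf}, instantiated with expressions, together with two kinds of derivation in \PTT: that these expressions are well formed, and that each premise equals the conclusion above it. Certificates can be enumerated. Every certificate denotes a derivation of the same shape, and every derivation is denoted by a certificate. Given a term $s$ at a stage $w$, search for a certificate and a proof that it concludes a normal form of $s$. The search terminates by Theorem~\ref{thm:norm}. By Theorem~\ref{thm:unique}, the shape it finds is $|\s{nf}_w(s)|$.
\end{proof}

\begin{cor}\label{cor:check}
It is decidable whether a fully annotated expression of \PTT\ is well formed, and whether it has a given type.
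\end{cor}
\begin{proof}
Proceed by recursion on the expression. Check the arguments of the outermost operation, and compare their sorts with those the operation requires. Sorts are indexed only by contexts and types. Contexts are compared entry by entry, and types by Theorem~\ref{thm:decide}.
\end{proof}

\begin{cor}\label{cor:canon}
In a context consisting only of interval variables, every term of type $\N$ is equal to exactly one numeral.
\end{cor}
\begin{proof}
Following neutral premises never changes the telescope and ends at a variable. So there are no neutral forms over the empty telescope. By Theorem~\ref{thm:unique}, $\N$ differs from every type built by another former. The normal form of the term therefore consists of $\s{zero}$ and $\s{suc}$, and it is unique.
\end{proof}

\section{Extending \PTT\ with higher coinductive types}\label{sec:coind}

A \emph{higher} coinductive type has a destructor which applies to a cube of elements. Such types are available in Narya~\cite{Narya}. We show that they require only one more lemma about the model.

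A \emph{signature} $\varsigma$ consists of a list of names $\Xi$, a closed type $I$ of any level, and closed terms
\[
S:(\forall\Xi.I)\to\U_\ell,\qquad
P:\Pi_{\iota}\,(S\,\iota\to\U_\ell),\qquad
\s{nx}:\Pi_\iota\,\Pi_s\,(P\,\iota\,s\to I).
\]
For a family $Y$ over $I$, put $T\,Y\,\iota=\Sigma_{s:S\iota}\,\Pi_{p:P\iota s}\,Y(\s{nx}\,\iota\,s\,p)$. We add the following operations, natural in $\Gamma$.
\begin{itemize}
\item For $i:I$ in $\Gamma$ there is a type $\s M_\varsigma(i)\in\Ty_\ell(\Gamma)$.
\item For $m:\s M_\varsigma(i)$ in $\Gamma\otimes\Xi$ there is a term $\s{out}(\Xi.m):T\,\s M_\varsigma\,(\lambda\Xi.i)$ in $\Gamma$.
\item Let $Y:I\to\U_j$ and $h:\Pi_\iota\,\big((\forall\Xi.\,Y(\iota@\Xi))\to T\,Y\,\iota\big)$ be closed. For $y:Y\,i$ in $\Gamma$ there is a term $\s{corec}_h(i,y):\s M_\varsigma(i)$.
\end{itemize}
There is one computation rule. For $i$ and $y$ in $\Gamma\otimes\Xi$, with $\iota=\lambda\Xi.i$ and $(s,k)=h\,\iota\,(\lambda\Xi.y)$,
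\begin{equation}\label{eq:corec}
\s{out}(\Xi.\,\s{corec}_h(i,y))=\big(s,\ \lambda p.\,\s{corec}_h(\s{nx}\,\iota\,s\,p,\ k\,p)\big).
\end{equation}
Parameters of the type are placed in $I$, and parameters of a corecursive definition in $Y$. When $\Xi$ is empty, these are ordinary indexed coinductive types.

\begin{exa}
Take $E=\{0,1\}$, $\Xi=(x)$ and $I=\U_0$. For a line of types $A$, write $\bar A(a_0,a_1)$ for $\Br(A@x,a_0,a_1)$, and put
\[
S\,A=\big(\Pi_{a_0}\Sigma_{a_1}\bar A(a_0,a_1)\big)\times\big(\Pi_{a_1}\Sigma_{a_0}\bar A(a_0,a_1)\big),\quad
P\,A\,s=A@0\times A@1,\quad
\s{nx}\,A\,s=\bar A .
\]
A line of elements of $\s M_\varsigma$ then provides transport in both directions, and it equips the bridge types with elements of $\s M_\varsigma$ in turn. This is the fibrancy predicate from which Altenkirch, Kaposi, Shulman and \"Usk\"upl\"u build higher observational type theory; see~\cite{Narya}.
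\end{exa}

We allow $\s M_\varsigma(i)$ in the rule $\s{ne}$ and add three rules. Their closed premises are taken at the empty stage $w_0$, and their subscripts record $\Xi$ and all levels.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\s M&w_0\vdash I,S,P,\s{nx}\Downarrow,\quad w\vdash i\Downarrow I&\s M_\varsigma(i)\Downarrow\U_\ell\\
\s{corec}&w_0\vdash Y,h\Downarrow,\quad w\vdash y\Downarrow Y\,i&\s{corec}_h(i,y)\Downarrow\s M_\varsigma(i)\\
\s{out}&w+\Xi\vdash m\Uparrow\s M_\varsigma(i)&\s{out}(\Xi.m)\Uparrow T\,\s M_\varsigma\,(\lambda\Xi.i)
\end{array}
\]
Like $\s{ungel}$, the last rule gives an operation $\s{out}(\Xi.n)$ on $\NE$, with frontier $\{g\mid g+\Xi\in\varphi_n\}$. Lemma~\ref{lem:cover} and the lemmas of Sections~\ref{sec:gluing} and~\ref{sec:model} apply unchanged to the extended syntax.

\begin{lem}\label{lem:coind}
$\G$ has higher coinductive types.
\end{lem}
\begin{proof}
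Fix a signature in $\G$. Since it is closed, its witnesses $I^*,S^*,P^*,\s{nx}^*$ are global sections. Let $Z$ be the presheaf of triples $z=(i,i^*,m)$ with $m\in\Tm(\s M_\varsigma(i))$, and let $Z^\Xi(w)=Z(w+\Xi)$.

\emph{The predicate.} A family $Q$ over $Z$ gives two families over $Z^\Xi$. The first is $(\forall Q)(w,z)=Q(w+\Xi,z)$. For the second, note that $z\in Z^\Xi(w)$ determines $\iota=\lambda\Xi.i$, a witness $\iota^*$ for it at $w$, and terms $(s,k)=\s{out}(\Xi.m)$. Put
\[
(T^*Q)(z)=\textstyle\sum_{s^*:S^*(\iota^*)(s)}\ \prod_{p,p^*}\ Q\big(\s{nx}\,\iota\,s\,p,\ \s{nx}^*(\iota^*,s^*,p^*),\ k\,p\big).
\]
The functor $\forall$ is a restriction functor, so it has a right adjoint $\surd$. An element of $(\surd Q')(w,z)$ is a family of elements of $Q'(w',z[g])$, indexed by the maps $g:w'+\Xi\to w$ and natural in $w'$. Consider the endofunctor
\[
H(Q)=\NF(\s M_\varsigma(i),m)\times\surd\,T^*Q .
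\]
A coalgebra for $H$ is a family $Q$ with maps $Q\to\NF$ and $\forall Q\to T^*Q$. The functor $H$ preserves $\mathcal U_\ell$-small families. It also preserves limits of $\omega^{\mathrm{op}}$-chains, because right adjoints, dependent sums and products with a fixed family do. Hence $\s M^*=\lim_nH^n(1)$ is a small final coalgebra.

We take $\s M^*$ as the predicate and its two structure maps as $\dn$ and $\s{out}^*$. This makes sense because $T^*\s M^*$ is the predicate that Lemma~\ref{lem:pi} assigns to $T\,\s M_\varsigma\,\iota$. The code is the rule $\s M$ applied to the reified parameters.

\emph{Reflection.} Let $Q(z)$ consist of the pairs $(n,v)$ with $n:\NE(\s M_\varsigma(i),m)$ and $v:\varphi_n\to\s M^*(z)$. Map it to $\NF$ by $[\varphi_n\mapsto\dn v\mid\s{ne}(n)]$. Given $(n,v)$ in $\forall Q$, let $n'=\s{out}(\Xi.n)$. On the frontier of $n'$ we have $(s_0^*,k_0^*)=\s{out}^*(v)$. Send $(n,v)$ to
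\begin{equation}\label{eq:outne}
\Big(\up(\s{fst}\,n',s_0^*),\ \ \lambda p^*.\,\big(\s{app}(\s{snd}\,n',\dn p^*),\ k_0^*(p^*)\big)\Big)\ \in\ T^*Q.
\end{equation}
This is well typed because the first component equals $s_0^*$ on the frontier. Let $\up:Q\to\s M^*$ be the unique coalgebra map.

The part of $Q$ on which $\varphi_n$ holds is a copy of $\s M^*$, and there the structure just defined is that of $\s M^*$. By finality, $\up$ is the identity on this copy. So $\up(n,v)=v$ under $\varphi_n$.

\emph{Corecursion.} Given $Y^*$ and $h^*$, let $Q(i,i^*,m)$ consist of the pairs $(y,y^*)$ with $y^*:Y^*(i^*)(y)$ and $m=\s{corec}_h(i,y)$. Map it to $\NF$ by $\s{corec}(\dn Y^*,\dn h^*,\dn y^*)$. An element of $\forall Q$ gives a witness for $\lambda\Xi.y$, so $h^*$ returns witnesses $(s^*,k^*)$ for $(s,k)=h\,\iota\,(\lambda\Xi.y)$. By~\eqref{eq:corec} in the syntax, the pair $(s^*,\lambda p^*.(k\,p,k^*(p^*)))$ lies in $T^*Q$. Let $\s{corec}^*_h$ be the resulting coalgebra map to $\s M^*$. That it commutes with $\s{out}^*$ is equation~\eqref{eq:corec} in $\G$.
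\end{proof}

\begin{thm}\label{thm:coind}
All results of Section~\ref{sec:algorithm} hold for \PTT\ with higher coinductive types.
\end{thm}
\begin{proof}
Lemma~\ref{lem:coind} gives Theorem~\ref{thm:model} for the extended theory, and Lemma~\ref{lem:atoms} and Theorem~\ref{thm:norm} follow as before.

Theorem~\ref{thm:unique} has four new cases. The case $\s M$ holds by the definition of the code. The cases $\s{corec}$ and $\s{ne}$ hold because coalgebra maps preserve the map to $\NF$. For $\s{out}$, the induction hypothesis gives $\ev_{w+\Xi}(m)=\up(n,v)$. Since $\up$ is a coalgebra map, $\s{out}^*(\up(n,v))$ is obtained from~\eqref{eq:outne} by applying $\up$ to the values of the second component. By Lemma~\ref{lem:pi}, this is $\up(n',\s{out}^*(v))$ at the type $T\,\s M_\varsigma\,\iota$, as required.

The argument of Corollary~\ref{cor:inj} now shows that the type $\s M_\varsigma(i)$ determines $\varsigma$ and $i$. In Lemma~\ref{lem:shape}, the three new rules are therefore covered by comparing premises from left to right. The proofs of Theorem~\ref{thm:decide} and its corollaries are unchanged.
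\end{proof}

\section{Related work}

Normalization by gluing goes back to Altenkirch, Hofmann and Streicher~\cite{AHS95} and Fiore~\cite{Fio02}. Our records of computable types, displayed over the syntax, follow Coquand~\cite{Coq19}.

\paragraph{Metatheory of internal parametricity.}
Bernardy and Moulin~\cite{BM12} proved confluence and strong normalization for an extension of pure type systems by a parametricity operator; see also~\cite{BM13}. Their conversion is generated by reduction, whereas \PTT\ has type-directed $\eta$ laws. Binding a cube of variables is their idea, and Narya does the same~\cite{Narya}. In our proof these cubes are not part of the theory. They arise from Lemma~\ref{lem:cover}, which shows that they suffice for reasoning in arbitrary contexts with an interval. The closest results for the later theories are the canonicity theorems of Cavallo and Harper~\cite{CH21} and of Altenkirch, Chamoun, Kaposi and Shulman~\cite{ACKS24}. The second of these is proved by gluing. Both concern terms without free term variables.

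\paragraph{Gluing for modal and cubical type theory.}
We take from Gratzer~\cite{Gra26} the method of lifting an action on contexts to the glued category and interpreting connectives through its right adjoint. We have unfolded his open and closed modalities into explicit families, because Lemmas~\ref{lem:gel} and~\ref{lem:ext} use a property of stages which general contexts lack. His theorem does not apply to \PTT, since the modal types of multimodal type theory have neither boundaries nor $\eta$ laws. Frontiers, and the reflection of partial types in Lemma~\ref{lem:uni}, are due to Sterling and Angiuli~\cite{SA21}; see also Huang~\cite{Hua26}. In these works renamings act on normal forms. We define no such action and recover uniqueness afterwards.

\paragraph{Presheaf models.}
The predicates of Lemmas~\ref{lem:br} and~\ref{lem:gel} and the case analysis of Lemma~\ref{lem:ext} are displayed versions of known constructions in affine cubical sets~\cite{BCM15,BCH19,CH21}, which Nuyts and Devriese~\cite{ND24} explain through adjoints. The functor $\surd$ is the affine analogue of the right adjoint used by Licata et al.~\cite{LOPS18} to construct universes. What we add to these constructions is reification and reflection.

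\section{Conclusions and future work}\label{sec:conclusions}

We have shown that every term of \PTT\ has a unique normal form at each stage (Theorems~\ref{thm:norm} and~\ref{thm:unique}). Conversion and type checking are decidable in all contexts (Theorem~\ref{thm:decide} and Corollary~\ref{cor:check}), also in the presence of higher coinductive types (Theorem~\ref{thm:coind}).

Decidability does not pass automatically to a theory with more or fewer equations, and three variants remain open. The first omits the $\eta$ law for extent, as Cavallo and Harper do; our Lemma~\ref{lem:cover} depends on that law. The second follows Bernardy et al.\ in making Gel and bridge types strictly inverse as operations on types. The third adds the path types and Kan operations of cubical type theory. Finally, the algorithm of Theorem~\ref{thm:decide} is a search. It would be worthwhile to turn the clauses of Section~\ref{sec:model} into a direct evaluator and to compare it with the one in Narya.

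\end{document}
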